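\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\can}{can}
\newcommand{\K}{\mathrm{K}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\oW}{\overline{W}}

\title{The iterated algebraic $K$-theory of finite fields modulo $p$ and $v_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime and let $\F_q$ be a finite field of characteristic different from $p$. We compute $V(1)_*K(K(\F_q)_p)$ in all degrees, as a module over $\F_p[v_2]$, when $q$ is a primitive root modulo $p$ and $q^{p-1}\equiv 1$ modulo $p^2$. For arbitrary $q$ we do the same for the fields $\F_{q^{p^i}}$ with $i$ large. The answer is an explicit sum of cyclic modules. It contains infinitely many free summands and $v_2$-torsion of unbounded order. The proof determines the Tate spectral sequence of topological Hochschild homology together with the cyclotomic Frobenius.
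\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq5$ and a prime power $q$ coprime to $p$, and write $\K=K(\F_q)_p$ for the $p$-completed algebraic $K$-theory of $\F_q$. This is a commutative ring spectrum, so it has algebraic $K$-theory of its own. This paper is about the mod $p$ and $v_1$ homotopy $V(1)_*K(\K)$, regarded as a module over the polynomial ring $P(v_2)=\F_p[v_2]$.

Iterated $K$-theory is a basic test of the red-shift conjectures. For the algebraic closure of $\F_q$ it was computed by Ausoni \cite{Au2}, following the calculation of $V(1)_*K(\ell_p)$ for the Adams summand by Ausoni and Rognes \cite{AR}. Up to one class, both answers are finitely generated free $P(v_2)$-modules. For finite fields it is known that $K(\K)$ has height two \cite{Yu}, and that for certain $q$ it detects a $v_2$-periodic family \cite{AK2}. To our knowledge the groups $V(1)_*K(\K)$ have not been computed for any $q$.

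H\"oning \cite{Ho} studied the first step of such a computation, $V(1)_*\THH(\K)$. Let $r$ be the multiplicative order of $q$ modulo $p$, and let $v=v_p(q^r-1)$. We keep her division into cases:
\begin{enumerate}
\item $r=p-1$, $v=1$;
\item $r=p-1$, $v\geq2$;
\item $r<p-1$, $v\geq2$;
\item $r<p-1$, $v=1$.
\end{enumerate}
She determined $V(1)_*\THH(\K)$ in the first two; see also \cite{AK,LL}. We carry the calculation through to $K$-theory in case (2), and in case (3) for all large $v$.

To state the result in case (2), define for integers $n\geq1$ and $e$
\[
L(n,e)=\sum_{s\geq0}\max\bigl\{0,\,-p^{2s}e-(p-1)p^{s-1}(p^s-1)n\bigr\}\in\mathbb N\cup\{\infty\}.
\]
The sum is finite exactly when $pe+(p-1)n>0$. With the convention $v_2^\infty=0$, consider the cyclic modules
\[
C(n,e,\rho)=\Sigma^{(2p-2)n-2e-1}\;v_2^{L(n,e+\rho)}P(v_2)\big/v_2^{L(n,e)}P(v_2).
\]
For $n$ divisible by $p$ put $c_n=(p-1)^2n/p$. We prove (see Theorem \ref{main}):

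\begin{theorem*}
In case (2) there is an isomorphism of $P(v_2)$-modules
\begin{align*}
V(1)_*K(\K)\;\cong\;V(1)_*K(\ell_p)\;&\oplus\bigoplus_{p\nmid n}\Sigma^{-1}E(\lambda_1,\lambda_2)\otimes C(n,e,1)\\
&\oplus\bigoplus_{p\mid n,\ v_p(e-c_n)=0}E(\zeta,\lambda_2)\otimes C(n,e,p)\\
&\oplus\bigoplus_{p\mid n,\ v_p(e-c_n)=1}E(\zeta,\lambda_1)\otimes C(n,e,p^2).
\end{align*}
The sums run over $n\geq1$ and $e\in\Z$, and $E(-)$ is an exterior algebra over $\F_p$ with $|\zeta|=-1$ and $|\lambda_i|=2p^i-1$.
\end{theorem*}

By \cite{AR}, the first summand is the sum of a free module of rank $4p+4$ and a copy of $\F_p$ in degree $2p-3$. In case (3) we obtain (see Theorem \ref{main} and Proposition \ref{case3}):

\begin{theorem*}
There is an integer $v_0$, depending only on $p$, such that for all $r$ and all $v\geq v_0$ the $P(v_2)$-module $V(1)_*K(\K)$ is given by the explicit formula of Theorem \ref{main}. For every $q$, this applies to all but finitely many of the fields $\F_{q^{p^i}}$.
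\end{theorem*}

In both theorems the answer is independent of $v$, although the rings $\K$ are not. It has $v_2$-torsion of unbounded order, and its total dimension up to degree $D$ grows like $D^2$ (Corollary \ref{consequences}). So, in contrast to the algebraically closed case, $V(1)_*K(\K)$ does not agree with its $v_2$-localization in high degrees.

The closest earlier work is that of Burklund, Hahn, Levy and Schlank \cite{BHLS}. For $p\geq7$ and large $v$ they compute $V(1)_*\TC(\ell_p^{h\Z})$, where $\ell_p^{h\Z}$ is the nonconnective ring whose connective cover is $\K$ in case (2). By \cite{Le,LMMT} this determines $v_2^{-1}V(1)_*K(\K)$ for those $p$ and $v$, but not the unlocalized groups. The idea that such calculations stabilize as $v$ grows is theirs. Their method needs a boundedness property of $\THH$ which fails for $\K$, as Lee and Levy showed for the connective image of $J$ \cite{LL}. Angeltveit and Gerhardt \cite{AG} computed the $RO(S^1)$-graded groups $\mathrm{TR}$ of $\ell$ up to $v_2$-extensions. Their groups are the building blocks for the $K$-theory of a split square-zero extension of $\ell$, and their pattern of differentials is the model for ours.

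We regard $\K$ as a nonsplit square-zero extension of a summand $R$ of $\ku_p$. This gives a weight filtration of $\THH(\K)$ (Section \ref{weight}). The Frobenius turns a Tate differential in weight $n$ into a longer one in weight $pn$ (Section \ref{frob}). Induction along the Frobenius goes back to \cite{BM,Ts,AR}. What we add is that, for classes near the bottom of their weight, the inductive step is unaffected by higher weights and gives representatives on which the Frobenius is known exactly. This is what settles the $v_2$-extensions. The induction starts once finitely many classes are lifted from $R$ to $\K$ (Section \ref{lifting}), and it then accounts for all differentials (Section \ref{tate}). We compute $\TC$ and $K$-theory in Section \ref{final}.

We do not treat the cases (1) and (4), and our bound $v_0$ in case (3) is not effective; see Remark \ref{limits}.

\section{Notations and recollections}

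We use the description of cyclotomic spectra in \cite{NS}. The circle group is $\T$, Connes' operator is $\sigma$, and the Frobenius is $\varphi$. The symbol $\doteq$ means equality up to a unit of $\F_p$. Since $p\geq5$, the spectrum $V(1)$ is a homotopy commutative and associative ring spectrum \cite{Ok}.

\subsection{The ring $R$}
The group $\Z_p^\times$ acts on the commutative ring $\ku_p\simeq K(\bar\F_q)_p$ by Adams operations, and the Frobenius of $\bar\F_q$ corresponds to $\psi^q$ \cite{GH,BR}. Let $\Delta_r\subset\Z_p^\times$ be the subgroup of order $r$, and put
\[
R=\ku_p^{h\Delta_r},\qquad \pi_*R=\Z_p[u^r],\qquad k=(p-1)/r .
\]
By Quillen's calculation \cite{Qu},
\[
\K\simeq\tau_{\geq0}R^{h\Z}\simeq R^{h\Z}\times_{H\Z_p^{h\Z}}H\Z_p,
\]
where $\Z$ acts through the Adams operation $\psi$ of $q^r$. These fixed points depend only on the closed subgroup generated by $\psi$. So we may take for $\psi$ any topological generator of $1+p^v\Z_p$. We write $\K_v$ when $v$ varies. The map $\operatorname{colim}_v\K_v\to R$ is a mod $p$ equivalence.

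Put $A=V(1)_*\THH(R)$. We use the following results.

\smallskip\noindent\textbf{(R1)} \cite[Sections 2--5]{AR} For $R=\ell_p$ we have $A=E(\lambda_1,\lambda_2)\otimes P(\mu)$ with $|\mu|=2p^2$. The classes $\lambda_i$ come from $V(1)_*\TC(\ell_p)$. In the $\T$-Tate spectral sequence $t\mu$ detects $v_2$, and the first nonzero differentials on $t$ and $t^p$ are $d^{2p}(t)\doteq\lambda_1t^{p+1}$ and $d^{2p^2}(t^p)\doteq\lambda_2t^{p^2+p}$. In the $C_p$-Tate spectral sequence $\varphi(\mu)$ is detected by $t^{-p^2}$, and $\lambda_2$ is not a boundary.

\smallskip\noindent\textbf{(R2)} \cite{Au1}, \cite{Au2}, \cite[Proposition 8.9]{RSS} For $R=\ku_p$ the algebra $A$ is free over $E(\lambda_1)\otimes P(\mu)$ on
\[
1,\quad\lambda_2,\quad u^{m-1}b_j,\quad u^{m-1}a_j\qquad(1\leq m\leq p-2,\ 0\leq j\leq p-1).
\]
Here $b_0=u$, $|b_j|=2pj+2$ and $|a_j|=2pj+3$. We have $b_ib_j=ub_{i+j}$ and $a_ib_j=ua_{i+j}$ for $i+j\leq p-1$, and $u^{p-2}a_{p-1}\doteq\lambda_2$. Connes' operator is given by $\sigma b_j=(1-j)a_j$ and $\sigma a_j=0$. The group $\Delta_{p-1}$ acts on $a_j$ and $b_j$ as it does on $u$. The classes $b_1$ and $a_1$ come from $V(1)_*\TC(\ku_p)$.

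\smallskip
For general $r$ the map $\THH(R)\to\THH(\ku_p)^{h\Delta_r}$ is a mod $p$ equivalence. To see this, filter both rings by their Whitehead towers and then filter $\THH(\Z_p)$ in the same way. The claim reduces to $\mathrm{HH}_*(\Z_p[u^r])=\mathrm{HH}_*(\Z_p[u])^{\Delta_r}$, which holds because $r$ is a unit. It follows that $V(1)_*\TC(R)$ is the $\Delta_r$-invariant part of $V(1)_*\TC(\ku_p)$, and by \cite{DGM} the same holds for $K$-theory.

For $0<i<k$ and $0\leq j<p$ we set
\[
y_{i,j}=u^{ri-1}b_j,\qquad y'_{i,j}=u^{ri-1}a_j,\qquad \beta_i=y_{i,ri}=b_1^{ri},\qquad\beta_i'=y'_{i,ri}=b_1^{ri-1}a_1 .
\]
Then $A$ is free over $E(\lambda_1)\otimes P(\mu)$ on $1$, $\lambda_2$, the $y_{i,j}$ and the $y'_{i,j}$. The classes $\beta_i$ and $\beta_i'$ come from $V(1)_*\TC(R)$. They have degrees $2ri(p+1)$ and $2ri(p+1)+1$. Moreover
\begin{equation}\label{sigmay}
\sigma y_{i,j}=(ri-j)\,y'_{i,j},\qquad y_{i,j}\,y'_{k-i,p-1-j}\doteq\lambda_2 .
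\end{equation}
None of these classes occurs when $r=p-1$.

\subsection{The Tate spectral sequence}
Let $Z$ be a bounded below spectrum with $\T$-action. Put $F^iZ=(S^{-i\C}\wedge Z)^{h\T}$. The Euler class gives maps $\alpha\colon F^{i+1}Z\to F^iZ$ with cofiber $\Sigma^{-2i}Z$. This tower has limit zero and colimit $Z^{t\T}$. We obtain an exact couple
\[
M(Z)\xrightarrow{\ \alpha\ }M(Z)\xrightarrow{w\mapsto\bar w}\mathcal E(Z)\xrightarrow{\ \partial\ }M(Z),\qquad M(Z)=\bigoplus_{i,d}\pi_dF^iZ,\quad \mathcal E(Z)=\pi_*Z\,[t^{\pm1}].
\]
We write $\can\colon M(Z)\to\pi_*Z^{t\T}$ for the map to the colimit. We abbreviate $d^{2\rho}$ to $d_\rho$ and denote the corresponding page by $E_\rho$. Thus $d_1=\pm t\sigma$. If $d_\rho m$ is represented by $m'$, there is a $w$ with $\partial m=\alpha^{\rho-1}w$ and $\bar w=m'$.

The \emph{internal degree} of $\pi_dF^iZ$ is $h=d+2i$. For connectivity reasons
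\begin{equation}\label{postnikov}
\pi_dF^iZ\cong\pi_dF^i\tau_{\geq h}Z\cong\pi_d(\tau_{\geq h}Z)^{t\T}.
\end{equation}
Under this identification, the exact couple is, up to sign, the one given by the Whitehead tower of $Z$. In particular $\partial$ is the boundary map from $\pi_d(\Sigma^hH\pi_hZ)^{t\T}$ to $\pi_{d-1}(\tau_{>h}Z)^{t\T}$.

Put $Y=V(1)\wedge\THH(\K)$. A \emph{module} will be a bounded below spectrum with $\T$-action on which $Y$ acts, unitally and associatively up to equivariant homotopy. Truncations of modules are modules, and the spectral sequence of a module is a module over that of $Y$.

The class $v_2$ is zero in $V(1)_*\K$ for degree reasons, so it is zero in $\pi_*Y$. We choose $\nu\in\pi_{2p^2-2}F^1Y$ with $\alpha\nu=v_2$, and define $\mu\in\pi_{2p^2}Y$ by $\bar\nu=t\mu$. The group $A_{2p^2}$ is one-dimensional and is not hit by $\sigma$. Hence, by (R1), $\mu$ maps to a unit multiple of $\mu\in A$.

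\section{The weight filtration of $\THH(\K)$}\label{weight}

Let $R_\psi$ be the $R$-bimodule $R$ with one action twisted by $\psi$.

\begin{lem}\label{filt}
The ring $\K$ underlies a filtered associative $\K$-algebra whose associated graded is the split square-zero extension $R\oplus\Sigma^{2r-1}R_\psi$, with the second summand in weight one.
\end{lem}

\begin{proof}
Let $B$ be a commutative $\K$-algebra with an automorphism $\psi$. Consider the category of filtered $B$-modules $X$ with a map $X\to\psi^*X(1)$, where $(1)$ raises the filtration by one. Place $B$ in filtration zero and equip it with the map $\psi$. Its endomorphisms form a filtered associative $\K$-algebra, natural in $B$. As a filtered spectrum it is the fiber of $\psi-1\colon B\to B_\psi(1)$. The underlying ring is $B^{h\Z}$, and the associated graded is $B\oplus\Sigma^{-1}B_\psi$ in weights zero and one.

Apply this to $R$ and $H\Z_p$, and form the pullback $R^{h\Z}\times_{H\Z_p^{h\Z}}H\Z_p$ of filtered algebras. Its weight one part is $\Sigma^{-1}(\tau_{>0}R)_\psi\simeq\Sigma^{2r-1}R_\psi$.
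\end{proof}

Topological Hochschild homology is a symmetric monoidal functor from filtered rings to filtered cyclotomic spectra, compatible with associated gradeds \cite[Appendix A]{AMMN}. After smashing with $V(1)$ we get a filtration by modules
\[
\cdots\to W^2\to W^1\to W^0=Y,\qquad \oW^n=W^n/W^{n+1},
\]
with Frobenius maps $\varphi\colon W^n\to(W^{pn})^{tC_p}$ that are compatible with the action of $Y$. The filtration is complete, because $W^n$ is at least $(2r-1)n$-connective. We have $\oW^0=V(1)\wedge\THH(R)$. For $n\geq1$ the weight decomposition for split square-zero extensions \cite{LM,Ra} gives
\[
\oW^n\simeq\Sigma^{-1}\T_+\wedge_{C_n}U_n,\qquad U_n=V(1)\wedge\Sigma^{2rn}\THH(R;R_{\psi^n}).
\]
In particular there is a cofiber sequence, compatible with the action of $\pi_*Y$,
\begin{equation}\label{torus}
\Sigma^{-1}U_n\to\oW^n\to U_n .
\end{equation}
It follows that $W^n$ is $(2rn-1)$-connective.

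Let $B_n$ be the weight $n$ summand of the cyclic bar construction on the pointed monoid $S^0\vee S^{2r-1}$ with zero product. Stably $\Sigma B_n\simeq\T_+\wedge_{C_n}(S^{2r})^{\wedge n}$. Its mod $p$ homology has a basis $\xi_n,\gamma_n$ in degrees $2rn-1$ and $2rn$, with $\sigma\xi_n=n\gamma_n$. The map of graded rings $S\oplus S^{2r-1}\to R\oplus\Sigma^{2r-1}R_\psi$ induces $V(1)\wedge B_n\to\oW^n$. This is an isomorphism on homotopy in degrees at most $2rn$, by \eqref{torus}. So $\tau_{\leq2rn}W^n\simeq H\F_p\wedge B_n$, and we have classes
\[
\xi_n\in\pi_{2rn-1}W^n,\qquad\gamma_n\in\pi_{2rn}W^n,\qquad\sigma\xi_n=n\gamma_n .
\]
We put $X_n=\{\xi_n,\gamma_n\}$ for $n\geq1$ and $X_0=\{1\}$.

For $z\in\pi_*W^n$ and $z'\in\pi_hW^{pn}$ we write
\[
\varphi(z)\approx z't^c
\]
if $\varphi(z)$ lifts to a class in $\pi_*(\tau_{\geq h}W^{pn})^{tC_p}$ whose image in $\hat H^*(C_p;\pi_hW^{pn})$ is a unit multiple of $z't^c$. Equivalently, $\varphi(z)\doteq z't^c$ in $\pi_*(\tau_{\leq h}W^{pn})^{tC_p}$. This relation is compatible with products. We have $\varphi(\mu)\approx t^{-p^2}$ by (R1), and $\varphi(\theta)\approx\theta$ if $\theta$ comes from $V(1)_*\TC(\K)$.

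\begin{lem}\label{bottom}
We have $\varphi(\xi_n)\approx\xi_{pn}t^{r(p-1)n}$ and $\varphi(\gamma_n)\approx\gamma_{pn}t^{r(p-1)n}$.
\end{lem}

\begin{proof}
We may compute in $(H\F_p\wedge B_{pn})^{tC_p}$. The Frobenius of the cyclic bar construction is induced by $B_n\cong B_{pn}^{C_p}\subset B_{pn}$ \cite{HM,Sp}. The quotient $B_{pn}/B_{pn}^{C_p}$ is a finite free $C_p$-complex, so its Tate construction vanishes. Hence $\varphi(\xi_n)$ and $\varphi(\gamma_n)$ form a basis of $\pi_*(H\F_p\wedge B_{pn})^{tC_p}$ over $\hat H^*(C_p;\F_p)$. The Tate spectral sequence therefore collapses.

Modulo the ideal generated by $\hat H^1$, the odd degrees are spanned by the classes $\xi_{pn}t^c$. So one of these occurs in $\varphi(\xi_n)$ with nonzero coefficient. The class $\gamma_n$ lies in the top homology group, so it lifts to $(H\F_p\wedge B_n)^{h\T}$. Thus $\varphi(\gamma_n)$ is restricted from $(H\F_p\wedge B_{pn})^{t\T}$, whose even homotopy is spanned by the classes $\gamma_{pn}t^c$. In both cases the degree determines $c$.
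\end{proof}

Let $\TC(W^n)$ be the fiber of $\varphi-\can\colon(W^n)^{h\T}\to(W^n)^{t\T}$. Then $\TC(W^1)$ is the fiber of $V(1)\wedge\TC(\K)\to V(1)\wedge\TC(R)$. For $n\geq1$ the Frobenius induces the zero map on $\oW^n$. So the $\TC(W^n)$ form a complete filtration of $\TC(W^1)$ with $2rn$-connective quotients $\Sigma(\oW^n)_{h\T}$. In particular all homotopy groups of $\TC(W^1)$ are finite.

\section{The Frobenius and the Tate differentials}\label{frob}

For a module $Z$ put $G^iZ=(S^{-i\C(p)}\wedge Z)^{t\T}$, where $\C(p)$ is the character of weight $p$. The Euler class gives maps $\tilde\alpha\colon G^{i+1}Z\to G^iZ$ with cofiber $\Sigma^{-2i}Z^{tC_p}$. By \cite[Lemma II.4.2]{NS} the Frobenius induces a multiplicative map of towers $\varphi\colon F^\bullet W^n\to G^\bullet W^{pn}$. Let $\epsilon=\varphi(\nu)\in\pi_{2p^2-2}G^1Y$. Then $\tilde\alpha\epsilon=v_2$, and $\epsilon$ acts on the quotients $G^i/G^{i+1}$ as $\varphi(\mu)$. The next lemma is a version of the identification of $\mathrm{TP}/v_2$ with $\THH^{tC_p}$ in \cite{HRW}.

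\begin{lem}\label{eps}
Let $Z$ be a module.
\begin{enumerate}
\item Multiplication by $\epsilon$ is an equivalence $\Sigma^{2p^2-2}G^iZ\to G^{i+1}Z$.
\item If $\pi_*Z$ is concentrated in degrees $b\leq *<b+2p^2$, then $\pi_*Z^{t\T}\to\pi_*Z^{tC_p}$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\varphi(\mu)\approx t^{-p^2}$, the image of $\epsilon$ in $\pi_*G^1H\F_p$ is nonzero. This proves (1) for Eilenberg--Mac Lane spectra, and the general case follows from the Postnikov tower.

The kernel in (2) is the image of $\tilde\alpha$, which by (1) is the image of $v_2$. Every class in $\pi_*Z^{t\T}$ is $\can(w)$ for a $w$ of internal degree at least $b$. Then $\nu w$ has internal degree at least $b+2p^2$, so it is zero.
\end{proof}

We define $\Phi\colon M(W^n)\to\pi_*(W^{pn})^{t\T}$ by $\Phi(w)=\epsilon^{-i}\varphi(w)$ for $w\in\pi_*F^iW^n$. This map is multiplicative, it is the usual Frobenius on $\pi_*F^0$, and
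\begin{equation}\label{Phi}
\Phi(\alpha w)=v_2\Phi(w),\quad\Phi(\nu w)=\Phi(w),\qquad\can(\alpha w)=\can(w),\quad\can(\nu w)=v_2\can(w).
\end{equation}

\begin{defn}
A \emph{pair of type} $(\rho,\kappa)$ in $W^n$, where $\rho\geq1$ and $\kappa\geq0$, consists of $m\in\mathcal E(W^n)$ and $w\in M(W^n)$ with
\[
\partial m\doteq\alpha^{\rho-1}\nu^\kappa w .
\]
A \emph{chain} of weight $n$ is a sequence of pairs $(m_s,w_s)$ of type $(\rho_s,\rho_{s-1})$ in $W^{p^sn}$, for $s\geq0$, such that $\rho_{-1}=0$ and $\Phi(w_s)=\can(w_{s+1})$.
\end{defn}

A pair gives a differential $d_\rho m\doteq(t\mu)^\kappa\bar w$ and a relation $\alpha^\rho\nu^\kappa w=0$. The product of a chain with a class in $V(1)_*\TC(\K)$ is again a chain.

\begin{prop}\label{step}
Let $(zt^e,w)$ be a pair of type $(\rho,\kappa)$ in $W^n$ with $\bar w\doteq z_1t^{e_1}$. Let $W^{pn}$ be $b$-connective, and suppose that
\[
\varphi(z)\approx z't^c,\qquad\varphi(z_1)\approx z_1't^{c},\qquad|z'|<|z_1'|<b+2p^2 .
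\]
Then there is a class $w'\in M(W^{pn})$ with $\can(w')=\Phi(w)$ and $\bar w'\doteq z_1't^{c+p^2e_1}$, such that $(z't^{c+p^2e},w')$ is a pair of type $(\rho',\rho)$. Here $2\rho'-1=2p^2\rho+|z_1'|-|z'|$.
\end{prop}

\begin{proof}
Write $Z=W^{pn}$, $h=|z'|$ and $h_1=|z_1'|$. The restriction of $\Phi(w)$ to $Z^{tC_p}$ is a unit multiple of $\varphi(z_1)\varphi(\mu)^{-e_1}$. So it agrees with a unit multiple of $z_1't^{c+p^2e_1}$ in $(\tau_{\leq h_1}Z)^{tC_p}$. By Lemma \ref{eps}(2) the same equation holds in $(\tau_{\leq h_1}Z)^{t\T}$. Hence $\Phi(w)$ lifts to a class $w'\in\pi_*(\tau_{\geq h_1}Z)^{t\T}$ with the required leading term. We regard $w'$ as an element of $M(Z)$ by \eqref{postnikov}.

Since $(zt^e,w)$ is a pair, there is a class $x\in\pi_*(F^e/F^{e+\rho})W^n$ with boundary $\nu^\kappa w$ and with leading term a unit multiple of $zt^e$. The boundary of $\varphi(x)\in\pi_*(G^e/G^{e+\rho})Z$ is $\varphi(\nu^\kappa w)=\epsilon^{e+\rho}\Phi(w)$. As $h_1>h$, this is the image of the class
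\[
\tilde w=\epsilon^{e+\rho}w'\in\pi_*G^{e+\rho}\tau_{>h}Z .
\]
Let $P$ be the cofiber of $G^{e+\rho}\tau_{>h}Z\to G^eZ$. It is the pullback of $(G^e/G^{e+\rho})Z$ and $\Sigma G^{e+\rho}\tau_{>h}Z$ over $\Sigma G^{e+\rho}Z$. So $\varphi(x)$ and $\tilde w$ have a common lift to $P$. Let $x'\in\pi_*G^e\tau_{\leq h}Z$ be the image of this lift. It has two properties:
\begin{itemize}
\item its boundary in $\pi_*G^e\tau_{>h}Z$ is $\pm\tilde\alpha^\rho\tilde w=\pm\epsilon^ev_2^\rho w'$;
\item its restriction to $(\tau_{\leq h}Z)^{tC_p}$ is a unit multiple of the image of $\varphi(z)$.
\end{itemize}
The second property and Lemma \ref{eps}(2) give $\epsilon^{-e}x'\doteq z't^{c+p^2e}$ in $\pi_*(\tau_{\leq h}Z)^{t\T}$. The first then gives
\[
\partial(z't^{c+p^2e})\doteq v_2^\rho w'\quad\text{in }\pi_*(\tau_{>h}Z)^{t\T}.
\]
The class $\nu^\rho w'$ has internal degree $h_1+2p^2\rho=h+1+2(\rho'-1)$. So under \eqref{postnikov} the right side is $\alpha^{\rho'-1}\nu^\rho w'$.
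\end{proof}

For $n\geq0$ divisible by $p$ put $c_n=r(p-1)n/p$.

\begin{cor}\label{chaina}
Let $p\nmid n$ and $e\in\Z$. There is a chain of weight $n$ with $\rho_s=1+p^2+\dots+p^{2s}$ and
\[
m_s=\xi_{p^sn}t^{e_s},\qquad\bar w_s\doteq\gamma_{p^sn}t^{e_s^*}.
\]
Here $e_0=e$ and $e_0^*=e+1$, and both sequences satisfy $e_{s+1}=p^2e_s+r(p-1)p^sn$.

Consequently $\sigma\gamma_n=0$ for all $n\geq1$. If $p\mid n$ and $x\in X_n$, then $xt^e$ survives to $E_{p^2+1}$ for some $e\equiv c_n$ modulo $p^2$.
\end{cor}

\begin{proof}
Since $\sigma\xi_n=n\gamma_n$, we can start with $w_0=\partial(\xi_nt^e)$. Now apply Lemma \ref{bottom} and Proposition \ref{step} repeatedly. For the consequences, note that every $\bar w_s$ is an infinite cycle, and that $\rho_s\geq p^2+1$ for $s\geq1$.
\end{proof}

\section{Lifting classes from $R$ to $\K$}\label{lifting}

Consider the sets of classes
\[
\Lambda_0=\{1,\lambda_2,\beta_i,\beta_i'\},\qquad\Lambda=\{1,\lambda_1\}\cdot\Lambda_0,\qquad\Omega=\Lambda\cup\{1,\lambda_1\}\cdot\{y_{i,j},\,\sigma y_{i,j}\mid j\neq ri\}.
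\]
By \eqref{sigmay}, $\Omega$ is a basis of $A$ over $P(\mu)$.

\begin{defn}
We call $\K$ \emph{admissible} if, for some choice of $\psi$ and $\nu$, the classes $\lambda_1,\lambda_2,\beta_i,\beta_i'$ have lifts to $V(1)_*\TC(\K)$, and the classes $y_{i,j}$ with $j\neq ri$ have lifts to $\pi_*Y$, with the following properties. We denote the lifts by the same letters.
\begin{itemize}
\item[(A1)] For all $n\geq0$, the products $\omega x$ with $\omega\in\Omega$ and $x\in\bigcup_{m\geq n}X_m$ form a $P(\mu)$-basis of $\pi_*W^n$.
\item[(A2)] In the spectral sequence of $Y$, the class $t$ survives to $E_p$ with $d_p(t)\doteq\lambda_1t^{p+1}$, and $t^p$ survives to $E_{p^2}$ with $d_{p^2}(t^p)\doteq\lambda_2t^{p^2+p}$.
\item[(A3)] We have $\varphi(y_{i,j})\approx\beta_it^{p(ri-j)}$ and $\varphi(\sigma y_{i,j})\approx\beta_i't^{p(ri-j)}$.
\end{itemize}
\end{defn}

\begin{lem}\label{free}
Let $\K'\to\K$ be a map of commutative rings. Suppose that for every $n\geq1$ there is a map of $R\wedge_{\K'}R$-modules $R\to V(1)\wedge R_{\psi^n}$ that is surjective on $\pi_0$. Then $\pi_*U_n\cong\Sigma^{2rn}A$ as modules over $V(1)_*\THH(\K')$. If $\mu$ and the chosen lifts of the elements of $\Omega$ come from $V(1)_*\THH(\K')$, then (A1) holds.
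\end{lem}

\begin{proof}
The $V(1)$-linear extension $V(1)\wedge R\to V(1)\wedge R_{\psi^n}$ is an equivalence, because the homotopy of both sides is generated over $\pi_*R$ by degree zero. Applying $\THH(R;-)$ gives the first claim.

The classes $\xi_n$ and $\gamma_n$ correspond to the generators of the outer terms of \eqref{torus}. So under the second hypothesis \eqref{torus} is short exact on homotopy, and $\pi_*\oW^n$ is $P(\mu)$-free on the classes $\omega\xi_n$ and $\omega\gamma_n$. These classes lie in the image of $\pi_*W^n$. The same holds for $n=0$ with the classes $\omega$. Hence $\pi_*W^n\to\pi_*\oW^n$ is surjective for all $n$, and (A1) follows.
\end{proof}

\subsection{The second case}
In this subsection $r=p-1$ and $v\geq2$. We use H\"oning's theorem \cite[Section 6.2]{Ho}, which was reproved in \cite{LL}:
\begin{equation}\label{honing}
\pi_*Y\cong E(x,\lambda_1,\lambda_2)\otimes P(\mu)\otimes\Gamma(\gamma),\qquad|x|=2p-3,\quad|\gamma|=2p-2,
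\end{equation}
where $\Gamma$ denotes a divided power algebra. Only the dimensions are needed.

\begin{lem}\label{onto}
The map $\pi_*Y\to A$ is surjective, and (A1) holds for any lifts of $\lambda_1$ and $\lambda_2$ to $\pi_*Y$.
\end{lem}

\begin{proof}
The homotopy of $V(1)\wedge R_{\psi^n}$ is $\F_p$ in degree zero. So Lemma \ref{free} applies with $\K'=\K$. The weight filtration and \eqref{torus} now bound the dimension of $\pi_dY$ by that of $A\otimes\F_p\{1,\xi_n,\gamma_n\mid n\geq1\}$ in degree $d$. By \eqref{honing} this bound is attained in every degree. Thus all connecting maps vanish, and $\pi_*Y\to A$ is surjective. The second claim follows from Lemma \ref{free}.
\end{proof}

\begin{prop}\label{case2}
In case (2) the ring $\K$ is admissible.
\end{prop}

\begin{proof}
Condition (A3) is empty. It remains to lift $\lambda_1$ and $\lambda_2$ to $\TC$ and to prove (A2).

The obstruction to lifting $\lambda_i$ lies in $\pi_d\TC(W^1)$ with $d=2p^i-2$. Its image in $\pi_dW^1$ is zero by Lemma \ref{onto}. So it suffices to show that $\pi_d\TC(W^1)\to\pi_dW^1$ is injective. By (A1) the maps $\pi_*W^n\to\pi_*W^1$ are injective. It is therefore enough that the transfer
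\begin{equation}\label{transfer}
\pi_d\Sigma(\oW^n)_{h\T}\to\pi_d\oW^n
\end{equation}
is injective for all $n\geq1$. If $p\nmid n$, then $\sigma$ maps the subgroup $\pi_*\Sigma^{-1}U_n$ of $\pi_*\oW^n$ isomorphically onto the quotient $\pi_*U_n$. So $\sigma$ is exact, the homotopy of the orbits is its cokernel, and \eqref{transfer} is injective in all degrees. If $p\mid n$, the source of \eqref{transfer} is zero unless $i=2$ and $n=p$. In particular $\lambda_1$ lifts.

The only odd class of $\pi_*Y$ below degree $2p-1$ is $\xi_1$, and $\xi_1t^p$ is not a $d_1$-cycle. So $t$ survives to $E_p$. Since $\pi_{2p-1}Y=\F_p\{\lambda_1\}$, comparison with $\ell_p$ gives $d_p(t)\doteq\lambda_1t^{p+1}$. Corollary \ref{chaina} and the Leibniz rule now give
\begin{equation}\label{dp}
d_p(xt^e)\doteq(e-c_n)\,\lambda_1xt^{e+p}\qquad(p\mid n,\ x\in X_n)
\end{equation}
in the spectral sequence of $W^n$. Note that $c_p=(p-1)^2\equiv1$ modulo $p$.

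Now take $d=2p^2-2$ and $n=p$. The source of \eqref{transfer} is $\pi_{d+1}$ of the cofiber of $F^0\oW^p\to(\oW^p)^{t\T}$. The only class $zt^e$ with $e<0$ in this total degree is $\xi_pt^{-p}$, so the group has dimension at most one. By \eqref{dp}, $d_p(\xi_pt^{-p})\doteq\lambda_1\xi_p$. Hence $\lambda_1\xi_p\neq0$ lies in the image of \eqref{transfer}. So \eqref{transfer} is injective and $\lambda_2$ lifts.

Finally we consider $t^p$, which is a $d_p$-cycle. In the spectral sequence of $Y$, the differential $d_1$ cancels exactly the basis elements of weight prime to $p$. The other basis elements are products of classes that survive to $E_p$, so $E_2=E_p$. On this page the odd internal degrees from $2p+1$ to $2p^2-1$ contain only $\xi_p$, $\lambda_1\gamma_p$ and $\lambda_2$, times powers of $t$. The possible targets of a differential $d_\rho(t^p)$ with $p<\rho\leq p^2$ are therefore spanned by
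\[
\xi_pt^{p^2},\qquad\lambda_1\gamma_pt^{p^2+p},\qquad\lambda_2t^{p^2+p}.
\]
By \eqref{dp} the first is not a $d_p$-cycle, and the second is a $d_p$-boundary. So $t^p$ survives to $E_{p^2}$, and comparison with $\ell_p$ gives $d_{p^2}(t^p)\doteq\lambda_2t^{p^2+p}$.
\end{proof}

\subsection{The third case}
We first check that (A3) holds for $R$ itself.

\begin{lem}\label{frobR}
In $V(1)\wedge\THH(R)$ we have $\varphi(y_{i,j})\approx\beta_it^{p(ri-j)}$ and $\varphi(y'_{i,j})\approx\beta_i't^{p(ri-j)}$.
\end{lem}

\begin{proof}
The Frobenius and the Tate spectral sequences split into eigenspaces for $\Delta_{p-1}$. Consider the eigenspace containing $y_{i,j}$. By \eqref{sigmay} the homology of $\sigma$ on it is $E(\lambda_1)\otimes P(\mu)\{\beta_i,\beta_i'\}$. So $\varphi(y_{i,j})$ lifts to the $|\beta_i|$-connective cover, with leading term a multiple of $\beta_it^{p(ri-j)}$.

The class $y'_{i,j}$ is an infinite cycle for $\T$, since it is a $d_1$-boundary or equals $\beta_i'$. So $\varphi(y'_{i,j})$ is restricted from an odd class in the $\T$-Tate construction. It therefore lifts to the $|\beta_i'|$-connective cover, with leading term a multiple of $\beta_i't^{p(ri-j)}$.

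It remains to see that these multiples are nonzero. We have $y_{i,j}y'_{k-i,p-1-j}\doteq\lambda_2$ and $|\beta_i|+|\beta'_{k-i}|=|\lambda_2|$. The spectrum $V(1)\wedge\THH(\ell_p)$ is the invariant summand, so by (R1) the class $\varphi(\lambda_2)$ is detected in internal degree $|\lambda_2|$. Hence neither leading term can vanish.
\end{proof}

\begin{prop}\label{case3}
For each $r$, the ring $\K_v$ is admissible for all sufficiently large $v$.
\end{prop}

\begin{proof}
The functors $V(1)\wedge\THH$ and $V(1)\wedge\TC$ commute with filtered colimits of connective rings \cite{CMM}, and they invert mod $p$ equivalences. So the finitely many classes that we need lift from $R$ to some $\K_v$.

Conditions (A2) and (A3) hold for $R$, by (R1) and Lemma \ref{frobR}. They amount to finitely many lifts and equations in the homotopy of the spectra $(F^i/F^j)Y$ and $(\tau_{\leq h}Y)^{tC_p}$. These constructions also commute with filtered colimits of connective spectra. So there is a $v'$ such that (A2) and (A3) hold for $\K'=\K_{v'}$, and hence for all $\K_v$ with $v\geq v'$. We choose $\nu$ and all the lifts over $\K'$.

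The ring $R\wedge_{\K'}R$ is connective, with $\pi_0=\Z_p$ and finitely generated homotopy groups. Up to equivalence it has only finitely many modules with the same finite homotopy groups as $V(1)\wedge R$, because there are finitely many choices for each $k$-invariant. Let $\psi'$ be the Adams operation defining $\K'$. Twisting one factor by $\psi'$ permutes these equivalence classes. So there is an $m\geq1$ such that $V(1)\wedge R_{(\psi')^n}\simeq V(1)\wedge R$ whenever $m\mid n$.

For $v\geq v'+v_p(m)$ we can present $\K_v$ using $\psi=(\psi')^{mp^j}$ for a suitable $j\geq0$. Lemma \ref{free} then gives (A1).
\end{proof}

\section{Computations with the Tate spectral sequence}\label{tate}

From now on $\K$ is admissible. A \emph{monomial} of weight $n$ is a class $\omega xt^e$ with $\omega\in\Omega$, $x\in X_n$ and $e\in\Z$. By (A1) the monomials form a basis of $\mathcal E(Y)$ over $P(\nu)$, where $\nu$ acts as $t\mu$. Those of positive weight form a basis of $\mathcal E(W^1)$.

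Define a map $\phi$ on monomials by
\[
\phi(\omega xt^e)=\omega^+x^+t^{\,p^2e+r(p-1)n+p\delta(\omega)} .
\]
Here $1^+=1$, $\xi_n^+=\xi_{pn}$ and $\gamma_n^+=\gamma_{pn}$. For $\omega\in\Lambda$ we put $\omega^+=\omega$ and $\delta(\omega)=0$. For $\theta\in\{1,\lambda_1\}$ we put $(\theta y_{i,j})^+=\theta\beta_i$ and $(\theta\sigma y_{i,j})^+=\theta\beta_i'$, with $\delta=ri-j$ in both cases. By Lemma \ref{bottom} and (A3), we have $\varphi(\omega x)\approx\phi(\omega x)$.

Consider the following assignments $m_0\mapsto m_0'$ between monomials of weight $n$, where $x\in X_n$:
\[
\begin{array}{llll}
\text{(a)}&\theta\xi_nt^e\mapsto\theta\gamma_nt^{e+1},&p\nmid n,&\theta\in\Lambda;\\[2pt]
\text{(b)}&\theta xt^e\mapsto\lambda_1\theta xt^{e+p},&p\mid n,\ v_p(e-c_n)=0,&\theta\in\Lambda_0;\\[2pt]
\text{(c)}&\theta xt^e\mapsto\lambda_2\theta xt^{e+p^2},&p\mid n,\ v_p(e-c_n)=1,&\theta\in\{1,\lambda_1\};\\[2pt]
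\text{(d)}&\theta y_{i,j}xt^e\mapsto\theta(\sigma y_{i,j})xt^{e+1},&j\neq ri,&\theta\in\{1,\lambda_1\}.
\end{array}
\]
Let $\rho_0$ be the increase in the exponent of $t$.

\begin{lem}\label{partition}
Every monomial other than the $\theta t^0$ with $\theta\in\Lambda$ occurs exactly once among the $\phi^s(m_0)$ and $\phi^s(m_0')$, where $s\geq0$ and $m_0\mapsto m_0'$ runs through this list.
\end{lem}

\begin{proof}
For fixed $i$, the numbers $ri-j$ with $0\leq j<p$ represent each residue modulo $p$ once. So $\phi$ is injective. Its image consists of the monomials $\theta xt^e$ with $\theta\in\Lambda$ and $p\mid n$ such that $e\equiv c_n$ modulo $p^2$ if $\theta\in\{1,\lambda_1,\lambda_2,\lambda_1\lambda_2\}$, and $e\equiv c_n$ modulo $p$ otherwise. The list contains each monomial outside the image exactly once. If we repeatedly take preimages under $\phi$, we leave the image after finitely many steps, unless we start at some $\theta t^0$.
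\end{proof}

\begin{prop}\label{chains}
For each entry of the list there is a chain with $m_s=\phi^s(m_0)$ and $\bar w_s\doteq\phi^s(m_0')$. In case (d) with $x=\xi_n$, the second equation holds modulo $\phi^s(\theta y_{i,j}\gamma_nt^{e+1})$.
\end{prop}

\begin{proof}
Since $\theta$ comes from $\TC$, we may assume $\theta=1$. Case (a) is Corollary \ref{chaina}.

Consider (b) and (c) with $x=1$ or $x=\xi_n$. By (A2), Corollary \ref{chaina} and the Leibniz rule, we have $d_{\rho_0}(m_0)\doteq m_0'$. This gives a pair of type $(\rho_0,0)$. Proposition \ref{step} applies at every stage, because $x^+$ lies in the lowest degree of its weight and $|\lambda_2|<2p^2$.

For (b) and (c) with $x=\gamma_n$, write $n=p^fn_0$ with $p\nmid n_0$. Take a chain of weight $n_0$ as in Corollary \ref{chaina}, and let $g_s$ be its class $w_{f+s}$. Then $\bar g_0\doteq\gamma_nt^{e'}$ with $e'\equiv c_n$ modulo $p^2$, and $\Phi(g_s)=\can(g_{s+1})$. Multiply the $s$th term of the weight zero chain starting at $t^{e-e'}$ by $g_s$. Since $\partial$ is linear over $M$ and $\Phi$ is multiplicative, this is the required chain.

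In case (d) we start with $w_0=\partial(y_{i,j}xt^e)$. Its leading term is $\pm\sigma(y_{i,j}x)t^{e+1}$, where
\[
\sigma(y_{i,j}\xi_n)=(\sigma y_{i,j})\xi_n+n\,y_{i,j}\gamma_n,\qquad\sigma(y_{i,j}x)=(\sigma y_{i,j})x\quad\text{for }x\in\{1,\gamma_n\}.
\]
The two terms in the first formula have the same degree, and so do their images under $\phi$. Thus the relation $\approx$ holds for their sum, with coefficients changed by units. Proposition \ref{step} applies at every stage, because $|\beta_i'|+1\leq2(p-2)(p+1)+2<2p^2$.
\end{proof}

We fix these chains, and map them to $Y$, or to $W^1$ if they have positive weight.

\begin{thm}\label{structure}
In each bidegree, $M(W^1)$ is the product of the cyclic modules
\[
\F_p[\alpha,\nu]/(\alpha^{\rho_s}\nu^{\rho_{s-1}})\cdot w_s,
\]
taken over all chains of positive weight and all $s\geq0$. For $M(Y)$ one adds the factors from the chains of weight zero, and the free modules $\F_p[\alpha,\nu]\cdot\theta$ for $\theta\in\Lambda$. The maps $\can$ and $\Phi$ commute with the infinite sums in this description.
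\end{thm}

\begin{proof}
By Lemma \ref{partition} and Proposition \ref{chains}, the classes $m_s$, $\bar w_s$ and $\theta$ form a $P(\nu)$-basis of $\mathcal E(Y)$. Indeed, the correction term in case (d) is itself one of the $m_s$, so the change of basis is triangular. The $\bar w_s$ and the $\theta$ are infinite cycles, and
\[
\partial(\nu^jm_s)\doteq\alpha^{\rho_s-1}\nu^{j+\rho_{s-1}}w_s .
\]
By induction over the pages, these are all the differentials. Hence the quotient $\alpha^lM/\alpha^{l+1}M$ has as a basis the classes $\alpha^l\nu^j\theta$, and the classes $\alpha^l\nu^jw_s$ with $l<\rho_s$ or $j<\rho_{s-1}$. In each bidegree the $\alpha$-adic filtration is complete, because the tower $F^\bullet$ has limit zero and the groups $\pi_d(F^i/F^j)$ are finite. Together with the relations $\alpha^{\rho_s}\nu^{\rho_{s-1}}w_s=0$, this gives the description of $M(Y)$. The argument for $W^1$ is the same.

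The map $\can$ preserves the filtration. The class $\Phi(\alpha^lw)$ is divisible by $v_2^l$, so it comes from internal degree at least $2p^2l$. Thus both maps are continuous.
\end{proof}

In particular $\pi_*(W^1)^{t\T}$ is, degreewise, the product of the modules $P(v_2)/(v_2^{\rho_{s-1}})\cdot\can(w_s)$.

\section{The $V(1)$-homotopy of $K(\K)$}\label{final}

For integers $n\geq1$, $e$ and $\delta$ with $|\delta|<p$, define a sequence by
\begin{equation}\label{es}
e_0=e,\qquad e_s=p^{s-1}\bigl(p^s(pe+rn+\delta)-rn\bigr)\quad(s\geq1).
\end{equation}
These are the exponents of $t$ in $\phi^s(\omega xt^e)$, for $x\in X_n$ and $\delta=\delta(\omega)$. Note that $e_s>0$ implies $e_{s+1}>0$. Put
\[
L(n,e,\delta)=\sum_{s\geq0}\max\{0,-e_s\},\qquad
C(n,e,\rho,\delta)=\Sigma^{2rn-2e-1}\;v_2^{L(n,e+\rho,\delta)}P(v_2)\big/v_2^{L(n,e,\delta)}P(v_2).
\]
The number $L(n,e,\delta)$ is finite exactly when $pe+rn+\delta>0$. For $r=p-1$ and $\delta=0$ these are the objects of the introduction. We define
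\begin{align*}
Q=\;&\bigoplus_{p\nmid n}\Sigma^{-1}\F_p\{\Lambda\}\otimes C(n,e,1,0)\\
&\oplus\bigoplus_{p\mid n,\ v_p(e-c_n)=0}E(\zeta)\otimes\F_p\{\Lambda_0\}\otimes C(n,e,p,0)\\
&\oplus\bigoplus_{p\mid n,\ v_p(e-c_n)=1}E(\zeta,\lambda_1)\otimes C(n,e,p^2,0)\\
&\oplus\bigoplus_{0<i<k,\ 0\leq j<p,\ j\neq ri}\Sigma^{2ri+2pj}E(\zeta,\lambda_1)\otimes C(n,e,1,ri-j).
\end{align*}
All four sums also run over $n\geq1$ and $e\in\Z$. The class $\zeta$ of degree $-1$ records the choice of $\xi_n$ instead of $\gamma_n$.

\begin{prop}\label{relative}
The map $\varphi-\can\colon\pi_*(W^1)^{h\T}\to\pi_*(W^1)^{t\T}$ is surjective, and its kernel is isomorphic to $Q$ as a $P(v_2)$-module.
\end{prop}

\begin{proof}
By Theorem \ref{structure} and \eqref{Phi}, the map is a product over the chains. Fix a chain with $m_0=\omega xt^e$. Let $e_s$ and $e_s^*$ be the exponents of $t$ in $m_s$ and $\bar w_s$. They are the sequences \eqref{es} with initial values $e$ and $e+\rho_0$, and $e_s^*=e_s+\rho_s-\rho_{s-1}$. Define
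\[
D_0=D_0'=0,\qquad D_{s+1}=D_s-e_s^*,\qquad D_{s+1}'=D_s'-e_s .
\]
Then $D_s'=D_s+\rho_{s-1}$ and $|w_s|=|w_0|+(2p^2-2)D_s$. Each of the sequences $D$ and $D'$ is nondecreasing up to some index, possibly infinite, and decreasing from then on. Hence
\[
\sup D=L(n,e+\rho_0,\delta),\qquad\sup D'=L(n,e,\delta).
\]

Fix a degree $|w_0|+(2p^2-2)j$. In this degree the chain contributes the classes
\[
x_s=\alpha^{j-D_{s+1}}\nu^{j-D_s}w_s\in\pi_*(W^1)^{h\T},\qquad z_s=v_2^{j-D_s}\can(w_s)\in\pi_*(W^1)^{t\T}.
\]
The class $x_s$ is defined if $j\geq\max\{D_s,D_{s+1}\}$, and it vanishes exactly if $j\geq\max\{D'_s,D'_{s+1}\}$. The class $z_s$ is defined if $j\geq D_s$, and it vanishes exactly if $j\geq D_s'$. By \eqref{Phi} we have $\can(x_s)=z_s$ and $\varphi(x_s)=z_{s+1}$. So the factor belonging to the chain is the quotient $\mathcal C(D)/\mathcal C(D')$, where $\mathcal C(D)$ is the two-term complex
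\[
\prod_{s:\ j\geq D_s,\,D_{s+1}}\F_p\{x_s\}\longrightarrow\prod_{s:\ j\geq D_s}\F_p\{z_s\},\qquad x_s\mapsto z_{s+1}-z_s .
\]

This complex splits according to the maximal intervals in the set $\{s\mid j\geq D_s\}$. On a finite interval the map is injective, and its cokernel is generated by any one of the $z_s$. On an infinite interval it is bijective, as one sees by solving recursively from the left end. By the shape of $D$ there is at most one finite interval. It exists exactly if $0\leq j<\sup D$, and then it contains $0$. So the homology of $\mathcal C(D)$ is the cokernel $\F_p\{z_0\}$ if $0\leq j<\sup D$, and is zero otherwise. The same holds for $D'$.

The inclusion $\mathcal C(D')\subset\mathcal C(D)$ preserves $z_0$, and so does multiplication by $v_2$, which replaces $j$ by $j+1$. By the snake lemma, $\varphi-\can$ is surjective on our factor, and its kernel is
\[
\Sigma^{|w_0|}\,v_2^{\sup D}P(v_2)\big/v_2^{\sup D'}P(v_2).
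\]
Here $|w_0|=|\omega x|-2e-1$. The families (a)--(d) thus give the four sums in $Q$. The product over the chains is a direct sum, because the groups $\pi_d\TC(W^1)$ are finite.
\end{proof}

\begin{thm}\label{main}
Suppose that we are in case (2), or that $r$ is arbitrary and $v$ is sufficiently large. Then there are isomorphisms of $P(v_2)$-modules
\[
V(1)_*\TC(\K)\cong V(1)_*\TC(R)\oplus Q,\qquad V(1)_*K(\K)\cong V(1)_*K(R)\oplus Q .
\]
The first summands are the $\Delta_r$-invariants of the corresponding groups for $\ku_p$, which are computed in \cite{Au2}.
\end{thm}

\begin{proof}
By Propositions \ref{case2} and \ref{case3} the ring $\K$ is admissible. So $\pi_*\TC(W^1)\cong Q$ by Proposition \ref{relative}. The projection $M(Y)\to M(W^1)$ onto the chains of positive weight commutes with $\alpha$, $\nu$, $\can$ and $\Phi$. It therefore gives a $P(v_2)$-linear map
\[
V(1)_*\TC(\K)\to\ker\bigl(\varphi-\can\colon\pi_*Y^{h\T}\to\pi_*Y^{t\T}\bigr)\to Q,
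\]
which is a retraction of $\pi_*\TC(W^1)\to V(1)_*\TC(\K)$. This proves the first isomorphism.

The map $\K\to R$ is an isomorphism on $\pi_0$. By \cite{DGM} the fiber of $V(1)\wedge K(\K)\to V(1)\wedge K(R)$ is thus also $\TC(W^1)$. Composing the retraction with the cyclotomic trace gives the second isomorphism.
\end{proof}

\begin{cor}\label{consequences}
Under the hypotheses of Theorem \ref{main} the following hold.
\begin{enumerate}
\item The module $V(1)_*K(\K)$ has infinitely many free summands, and it has cyclic torsion summands of arbitrarily large length.
\item There are constants $0<c<c'$ with $cD^2\leq\sum_{d\leq D}\dim V(1)_dK(\K)\leq c'D^2$ for all large $D$.
\item The map $V(1)_dK(K(\F_q))\to V(1)_dK(\K)$ is an isomorphism for all large $d$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $p\nmid n$, and choose $e$ with $0<pe+rn<p$. Then $C(n,e-1,1,0)$ is free of rank one. The module $C(n,e,1,0)$ is finite. Its length is at least $p^{2s}$ as soon as $rn\geq2p^{s+1}$, by considering the $s$th terms of the two sums $L$.

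(2) The function $L(n,e,\delta)$ is nonincreasing in $e$. It is zero for $e>0$ and infinite for $e\leq-rn-1$. So for fixed $n$ and $j\geq0$, at most $\rho$ values of $e$ satisfy $L(n,e+\rho,\delta)\leq j<L(n,e,\delta)$, and exactly one does if $\rho=1$. Up to a bounded error, the corresponding classes lie in degrees between $2rn+(2p^2-2)j$ and $4rn+(2p^2-2)j$. Counting the pairs $(n,j)$ gives the claim for $Q$. The summand $V(1)_*K(R)$ is finitely generated over $P(v_2)$, so it contributes only linearly.

(3) By \cite{DGM}, the fiber of $K(K(\F_q))\to K(\K)$ agrees modulo $p$ with that of $K(\Z)\to K(\Z_p)$. The groups $V(1)_*K(\Z_p)$ and $V(1)_*K(\Z)$ vanish in large degrees, by \cite{BM} and by the Lichtenbaum--Quillen conjecture, proved by Rost and Voevodsky \cite{Vo}.
\end{proof}

\begin{rmk}
In case (2) there is an independent check. Modulo $2p^2-2$, the free generators of $Q$ lie in the degrees of the classes
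\[
E(\zeta,\lambda_2)\otimes\F_p\{\lambda_1t^d\mid0<d<p\}\qquad\text{and}\qquad E(\zeta,\lambda_1)\otimes\F_p\{\lambda_2t^{pd},\,\zeta\mid0<d<p\},
\]
and each of these degrees occurs infinitely often. Here the last generator only stands for a class of degree $-1$. These are exactly the degrees in which the $v_2$-localized groups computed in \cite{BHLS}, for $p\geq7$ and large $v$, are infinite-dimensional.
\end{rmk}

\begin{rmk}\label{limits}
In case (1) the classes $\lambda_1$ and $\lambda_2$ do not lift to $\pi_*Y$ \cite{Ho,LL}. So $\K$ is not admissible, and the weight filtration has differentials already on $\THH$. The results of Sections \ref{weight} and \ref{frob} hold for all $q$, but in this case they do not account for the whole Tate spectral sequence. We have no result in case (4) either. We expect that $\K$ is admissible throughout case (3), but we have proved this only for large $v$.
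\end{rmk}

\begin{thebibliography}{99}
\bibitem{AK} G. Angelini-Knoll, \emph{On topological Hochschild homology of the $K(1)$-local sphere}, J. Topol. 14 (2021).
\bibitem{AK2} G. Angelini-Knoll, \emph{Detecting $\beta$ elements in iterated algebraic $K$-theory}, Trans. Amer. Math. Soc. 376 (2023).
\bibitem{AG} V. Angeltveit and T. Gerhardt, \emph{$RO(S^1)$-graded TR-groups of $\F_p$, $\Z$ and $\ell$}, arXiv:0811.1313.
\bibitem{AMMN} B. Antieau, A. Mathew, M. Morrow and T. Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. 171 (2022).
\bibitem{Au1} C. Ausoni, \emph{Topological Hochschild homology of connective complex $K$-theory}, Amer. J. Math. 127 (2005).
\bibitem{Au2} C. Ausoni, \emph{On the algebraic $K$-theory of the complex $K$-theory spectrum}, Invent. Math. 180 (2010).
\bibitem{AR} C. Ausoni and J. Rognes, \emph{Algebraic $K$-theory of topological $K$-theory}, Acta Math. 188 (2002).
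\bibitem{BR} A. Baker and B. Richter, \emph{Uniqueness of $E_\infty$ structures for connective covers}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem{BM} M. B\"okstedt and I. Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque 226 (1994).
\bibitem{BHLS} R. Burklund, J. Hahn, I. Levy and T. Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.
\bibitem{CMM} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{DGM} B. Dundas, T. Goodwillie and R. McCarthy, \emph{The local structure of algebraic $K$-theory}, Springer, 2013.
\bibitem{GH} P. Goerss and M. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured ring spectra, Cambridge Univ. Press, 2004.
\bibitem{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.
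\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
\bibitem{Ho} E. H\"oning, \emph{The topological Hochschild homology of algebraic $K$-theory of finite fields}, arXiv:1906.03057.
\bibitem{LMMT} M. Land, A. Mathew, L. Meier and G. Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. 37 (2024).
\bibitem{LL} D. J. Lee and I. Levy, \emph{Topological Hochschild homology of the image of $J$}, Adv. Math. 487 (2026).
\bibitem{Le} I. Levy, \emph{The algebraic $K$-theory of the $K(1)$-local sphere via TC}, arXiv:2209.05314.
\bibitem{LM} A. Lindenstrauss and R. McCarthy, \emph{On the Taylor tower of relative $K$-theory}, Geom. Topol. 16 (2012).
\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).
\bibitem{Ok} S. Oka, \emph{Multiplicative structure of finite ring spectra and stable homotopy of spheres}, Lecture Notes in Math. 1051, Springer, 1984.
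\bibitem{Qu} D. Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).
\bibitem{Ra} S. Raskin, \emph{On the Dundas--Goodwillie--McCarthy theorem}, arXiv:1807.06709.
\bibitem{RSS} J. Rognes, S. Sagave and C. Schlichtkrull, \emph{Logarithmic topological Hochschild homology of topological $K$-theory spectra}, arXiv:1410.2170.
\bibitem{Sp} M. Speirs, \emph{On the $K$-theory of coordinate axes in affine space}, arXiv:1901.08550.
\bibitem{Ts} S. Tsalidis, \emph{Topological Hochschild homology and the homotopy descent problem}, Topology 37 (1998).
\bibitem{Vo} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\bibitem{Yu} A. Yuan, \emph{Examples of chromatic redshift in algebraic $K$-theory}, arXiv:2111.10837.
\end{thebibliography}

\end{document}
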